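\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1}. }{\hfill$\Box$\par\bigskip}

\newcommand{\Irr}{\mathop{\rm Irr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Br}{\mathop{\rm Br}\nolimits}
\newcommand{\SOF}{\mathop{\rm sf_\mathcal{O}}\nolimits}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Strong Frobenius numbers and extensions by the centralizer of a defect group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a block of a finite group $G$ with defect group $D$, covering a block $b$ of a normal subgroup $N$ with $G=C_D(D\cap N)N$. Eaton and Livesey proved that the strong Frobenius number of $B$ is at most that of $b$, and deduced a reduction for Donovan's conjecture. We give a short proof of the inequality using only textbook block theory and the transfer, and recover the reduction.
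\end{abstract}

\section{Introduction}

Fix a prime $p$, let $k=\overline{\mathbb{F}}_p$, and let $\cO$ be the ring of Witt vectors of $k$, with field of fractions $K$. According to Donovan's conjecture, the blocks of finite groups with a prescribed defect group should fall into finitely many Morita equivalence classes. Any reduction of this problem has to pass between a block of $G$ and a block of a normal subgroup $N$. When $N$ contains a defect group, this passage is provided by K\"ulshammer~\cite{ku95} over $k$ and by Eisele~\cite{ei21} over $\cO$. Normal subgroups of $p$-power index are harder. Koshitani and K\"ulshammer~\cite{kk96} dealt with abelian defect groups that split over their intersection with $N$. To remove the splitting hypothesis, Eaton and Livesey~\cite{el19} introduced the \emph{strong $\cO$-Frobenius number} $\SOF(B)$, a refinement of the Morita Frobenius number of Kessar~\cite{ke04}.

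In~\cite{el21} they went beyond abelian defect groups. Our aim is a simpler proof of the main result of that paper, \cite[Theorem 1.2]{el21}:

\begin{theorem}[Eaton--Livesey]
\label{main}
Suppose that $N$ is a normal subgroup of a finite group $G$, and that $B$ is a block of $\cO G$ covering a block $b$ of $\cO N$. If $G=C_D(D\cap N)N$ for a defect group $D$ of $B$, then $\SOF(B)\leq\SOF(b)$.
\end{theorem}

With the finiteness criterion of~\cite{eel20}, this gives \cite[Theorem 1.3]{el21}:

\begin{theorem}[Eaton--Livesey]
\label{reduction}
Given a finite $p$-group $P$, let $\mathcal{X}$ consist of the $\cO$-blocks of finite groups $G$ whose defect group $D$ embeds in $P$ and satisfies $G\neq C_D(D\cap N)N$ for every proper normal subgroup $N$ of $G$. If $\mathcal{X}$ meets only finitely many Morita equivalence classes, then Donovan's conjecture over $\cO$ holds for $P$.
\end{theorem}

The plan of the proof of Theorem~\ref{main} is due to Eaton and Livesey. One finds, in each coset of $N$, a unit of $B$ commuting with $N$, and one extends an isomorphism from $b$ to $B$ by applying a power map $\zeta$ to these units. The work lies in two steps, and we replace the argument for each.

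The first step is to show that $\zeta$ is multiplicative. In~\cite[Proposition 2.3]{el21} this is done by comparing $\zeta$ with a Galois automorphism on elements built from extensions of characters of $N$. Products of those elements are controlled by a commutator calculation and an induction on the upper central series of $G/N$. We make the comparison on the kernel of a transfer map instead. This kernel is a group, so there are no products to compute. The device is the one by which Schur's theory represents a factor set by roots of unity.

The second step is to find the units. In~\cite[Lemma 2.5]{el21} they are obtained from results on Picard groups~\cite{bkl20} and from Puig's theorem on automorphisms of source algebras~\cite{pu88}. Their existence also belongs to Dade's theory of the group $G[b]$, for which see~\cite{da73} and~\cite{mu13}. We write each unit down as a relative trace and check that it is invertible by evaluating one character of height zero.

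The application in~\cite{el21} to the defect groups $Q_8\times C_{2^n}$ and $Q_8\times Q_8$ requires a separate analysis of quasisimple groups, and we do not reprove it. A proof of Donovan's conjecture in general has recently been announced in~\cite{oa26}. That statement would subsume Theorem~\ref{reduction}, but not the inequality of Theorem~\ref{main}, and we make no use of it.

Section~\ref{sec:frobenius} contains the two steps above and the proof of Theorem~\ref{main}. In Section~\ref{sec:reduction} we deduce Theorem~\ref{reduction}.

\section{Strong Frobenius numbers and the centralizer of a defect group}
\label{sec:frobenius}

Let $G$ be a finite group. Characters take values in an algebraic closure $\Kb$ of $K$. We write $e_\chi$ for the central idempotent attached to an irreducible character $\chi$, and $e_B$ for the identity of a block $B$. A superscript $H$ denotes fixed points under conjugation by a subgroup $H$, while $\Tr$ and $\Br$ denote relative traces and Brauer homomorphisms.

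Let $q=p^n$ with $n\geq1$. Choose a field automorphism $\sigma$ of $\Kb$ that fixes the roots of unity of $p$-power order and raises those of $p'$-order to the power $q$. (These conditions define an automorphism of the maximal cyclotomic extension of $\mathbb{Q}$, and any extension of it to $\Kb$ will do.) Acting on coefficients, $\sigma$ is a ring automorphism of $\Kb G$. Put $\chi^{(q)}=\sigma\circ\chi$, and for a block $B$ let $B^{(q)}$ be the block whose irreducible characters are the $\chi^{(q)}$ with $\chi\in\Irr(B)$.

\begin{definition}[\cite{el19}, \cite{eel20}]
An isomorphism of $\cO$-algebras $B\to B^{(q)}$ is a \textbf{strong Frobenius isomorphism of degree $n$} if its $\Kb$-linear extension takes $e_\chi$ to $e_{\chi^{(q)}}$ for every $\chi\in\Irr(B)$. The least $n\geq1$ for which one exists is $\SOF(B)$.
\end{definition}

Choose an integer $m$ with $m\equiv1\pmod{|G|_p}$ and $mq\equiv1\pmod{|G|_{p'}}$, and let $\zeta:\Kb G\to\Kb G$ be the linear extension of the permutation $g\mapsto g^m$. This map preserves $\cO G$ and commutes with conjugation. It also preserves each coset of a normal subgroup of $p$-power index.

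Let $H\leq G$ and $\chi\in\Irr(H)$. Since $\sigma(\omega^m)=\omega$ whenever $\omega^{|G|}=1$, we have $\chi^{(q)}(h^m)=\chi(h)$ for $h\in H$. The formula $e_\chi=\frac{\chi(1)}{|H|}\sum_{h\in H}\chi(h^{-1})h$ now gives
\begin{equation}
\label{centre}
\zeta(e_\chi)=e_{\chi^{(q)}}=\sigma(e_\chi).
\end{equation}
So, for a block $B$ of any subgroup of $G$, we have $\zeta(e_B)=e_{B^{(q)}}$, and an isomorphism $B\to B^{(q)}$ is a strong Frobenius isomorphism exactly when it agrees with $\zeta$ on $Z(B)$. This observation comes from~\cite[Proposition 3.5]{el19}.\footnote{Our $\zeta$ is inverse to the map $\zeta_G^{\circ n}$ of~\cite{el21}, the direction being chosen to make (\ref{centre}) hold. The proof is unchanged if $\sigma$ and $\zeta$ are both inverted.}

If $N\lhd G$, an element of $\Kb G$ has \emph{degree} $x\in G/N$ when it is a linear combination of elements of the coset $x$. We need Schur's theorem~\cite[10.1.3]{ro96}: \emph{if $Z$ is a central subgroup of finite index $r$ in a group $U$, then $u\mapsto u^r$ is a homomorphism $U\to Z$, namely the transfer.}

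\begin{proposition}
\label{multiplicative}
Let $N\lhd G$ have $p$-power index, let $e\in\Kb N$ be a nonzero idempotent central in $\Kb G$, and put $A=(\Kb Ge)^N$. Suppose that $A$ has a unit of each degree $x\in G/N$. Then $\zeta(yz)=\zeta(y)\zeta(z)$ for all $y,z\in A$.
\end{proposition}

\begin{proof}
Put $r=[G:N]$. If $r=1$, then $A$ is spanned by idempotents $e_\chi$ and the claim follows from (\ref{centre}), so assume $r>1$. Write $A=\bigoplus_{x\in G/N}A_x$ according to degree. The component $A_1=Z(\Kb Ne)$ is central in $A$ and is a direct product of copies of $\Kb$. The homogeneous units of $A$ form a group $U$, in which $A_1^\times$ is a central subgroup of index $r$. By Schur's theorem,
\[
V=\{v\in U: v^r=e\}
\]
is a subgroup of $U$. Every element of $A_1^\times$ has an $r$th root in $A_1^\times$, so $V$ contains an element $v_x$ of each degree $x$, and $A_x=A_1v_x$. Moreover $V\cap A_1$ consists of all tuples of $r$th roots of unity, and these span $A_1$ because $r>1$. Hence $V$ spans $A$.

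Let $v\in V$ have degree $gN$, and put $H=N\langle g\rangle$. For $h\in gN$ we have $H=N\langle h\rangle$, so the $N$-class of $h$ is its $H$-class. Thus $v\in Z(\Kb H)$, say $v=\sum_{\chi\in\Irr(H)}\lambda_\chi e_\chi$. As $v^r$ is an idempotent, each $\lambda_\chi$ is zero or a root of unity of $p$-power order, and so is fixed by $\sigma$. By (\ref{centre}), $\zeta(v)=\sigma(v)$.

Since $\sigma$ is multiplicative and $V$ is a group, $\zeta(vw)=\zeta(v)\zeta(w)$ for all $v,w\in V$. The claim follows because $\zeta$ is linear and $V$ spans $A$.
\end{proof}

To construct the units we use the following standard facts about a block $B$ of $\cO G$ (see~\cite{li18} or~\cite{nt89}).
\begin{enumerate}[(B1)]
\item The ring $Z(B)$ is local, and $e_B$ is a linear combination of $p$-regular elements.
\item A $p$-subgroup $D$ is a defect group of $B$ if and only if $e_B\in\Tr_D^G(B^D)$ and $\Br_D(e_B)\neq0$.
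\item If $D$ is a defect group of $B$, then $\chi(1)_p=[G:D]_p$ for some $\chi\in\Irr(B)$.
\end{enumerate}

\begin{lemma}
\label{units}
Under the hypotheses of Theorem~\ref{main}, we have $e_B=e_b$, the group $Q=D\cap N$ is a defect group of $b$, and $B^N$ has a unit $u_x$ of each degree $x\in G/N$.
\end{lemma}

\begin{proof}
Put $e=e_B$. As $G/N$ is a $p$-group, $e\in\cO N$ by (B1), so $e$ is the sum of the $G$-conjugates of $e_b$. These form a single $D$-orbit, since $G=DN$. As $\Br_D(e)\neq0$, the orbit has length one, and so $e=e_b$.

Write $e=\Tr_D^G(a)$ with $a\in B^D$. Replacing $a$ by its component in $\cO N$, we may take $a\in b^D$. A transversal for $Q$ in $N$ is also one for $D$ in $G$, so
\[
e=\Tr_Q^N(a).
\]
Also $\Br_D(e)\neq0$ implies $\Br_Q(e)\neq0$, so $Q$ is a defect group of $b$ by (B2).

Given $x\in G/N$, choose $g\in x\cap C_D(Q)$. Then $ga$ is fixed by $Q$, and we set
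\[
u=\Tr_Q^N(ga).
\]
This is an element of $B^N$ of degree $x$. Both $g$ and $u$ commute with $a$, since $a\in b^D$. It remains to show that $u$ is a unit.

Let $\fp$ be the maximal ideal of the valuation ring of $\Kb$, and take $\chi$ as in (B3). If $y\in\cO G$ is nilpotent modulo $p$, then its eigenvalues in any representation lie in $\fp$, so $\chi(y)\in\fp$. Now $\chi(1)=\chi(e)=[N:Q]\chi(a)$ and $[N:Q]=[G:D]$, so $\chi(a)\notin\fp$. Applying $\chi$ to
\[
\Tr_Q^N(ua)=u\Tr_Q^N(a)=u=\Tr_Q^N(ga)
\]
and cancelling $[N:Q]$ gives $\chi(ua)=\chi(ga)$. As $g$ is a $p$-element commuting with $a$, the element $(g-1)a$ is nilpotent modulo $p$. Therefore
\[
\chi(ua)=\chi(ga)\equiv\chi(a)\not\equiv0\pmod{\fp}.
\]
So $ua$ is not nilpotent modulo $p$, and since $u$ commutes with $a$, neither is $u$. But $u^{[G:N]}$ lies in $b^N=Z(b)$, a local ring whose non-units are nilpotent modulo $p$. Hence $u^{[G:N]}$ is a unit of $Z(b)$, and $u$ is a unit of $B^N$.
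\end{proof}

Multiplication by $u_x^{-1}$ takes the elements of $B$ of degree $x$ into $b$, so
\begin{equation}
\label{decomposition}
B=\bigoplus_{x\in G/N}bu_x\qquad\text{and}\qquad B^N=\bigoplus_{x\in G/N}Z(b)u_x .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\phi:b\to b^{(q)}$ be a strong Frobenius isomorphism of degree $n=\SOF(b)$, so that $\phi$ agrees with $\zeta$ on $Z(b)$. Put $e=e_B=e_b$. Then $\zeta(e)$ is the identity of both $B^{(q)}$ and $b^{(q)}$. By Lemma~\ref{units} and Proposition~\ref{multiplicative}, $\zeta$ is multiplicative on $B^N$. Hence $\zeta(u_x)$ is a unit of $(B^{(q)})^N$ of degree $x$, and as in (\ref{decomposition}) we have $B^{(q)}=\bigoplus_x b^{(q)}\zeta(u_x)$. We may therefore define an $\cO$-linear bijection
\[
\Phi:B\to B^{(q)},\qquad \Phi(cu_x)=\phi(c)\zeta(u_x)\quad(c\in b,\ x\in G/N).
\]
If $c\in b$ and $z\in Z(b)$, then $\Phi(czu_x)=\phi(c)\zeta(z)\zeta(u_x)=\phi(c)\zeta(zu_x)$. By (\ref{decomposition}) this gives
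\begin{equation}
\label{formula}
\Phi(cw)=\phi(c)\zeta(w)\qquad(c\in b,\ w\in B^N).
\end{equation}
Now $b$ commutes with $B^N$, and $b^{(q)}$ commutes with $\zeta(B^N)$. Since $\phi$ and $\zeta|_{B^N}$ are multiplicative, (\ref{formula}) shows that $\Phi$ is an algebra isomorphism. Taking $c=e$ shows that $\Phi$ agrees with $\zeta$ on $B^N$, which contains $Z(B)$. Thus $\Phi$ is a strong Frobenius isomorphism of degree $n$, and $\SOF(B)\leq n$.
\end{proof}

\section{The reduction for Donovan's conjecture}
\label{sec:reduction}

Let ${\rm c}(B)$ denote the sum of the entries of the Cartan matrix of $B$, which is the $\cO$-rank of a basic algebra of $B$. The units of Lemma~\ref{units} also bound this number (compare~\cite[Lemma 3.1]{el21}).

\begin{lemma}
\label{cartan}
Under the hypotheses of Theorem~\ref{main}, ${\rm c}(B)\leq[G:N]\,{\rm c}(b)$.
\end{lemma}

\begin{proof}
Choose an idempotent $f\in b$ with $bfb=b$ and $fbf$ basic. Then $BfB=B$, so $fBf$ is Morita equivalent to $B$ and has rank at least ${\rm c}(B)$. Each $u_x$ commutes with $f$, so by (\ref{decomposition}) the algebra $fBf=\bigoplus_x fbfu_x$ has rank $[G:N]\,{\rm c}(b)$.
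\end{proof}

As in~\cite{el21}, the deduction of Theorem~\ref{reduction} rests on two earlier results.
\begin{enumerate}[(F1)]
\item Morita equivalent $\cO$-blocks have the same strong $\cO$-Frobenius number \cite[Proposition 3.12]{el19}.
\item The $\cO$-blocks $B$ for which the defect, ${\rm c}(B)$ and $\SOF(B)$ are at most a given constant lie in finitely many Morita equivalence classes \cite[Theorem 3.10]{eel20}. (That theorem is stated for the $\cO$-Morita Frobenius number, which by definition is at most $\SOF(B)$.)
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{reduction}]
By hypothesis and (F1), there is a constant $M$ bounding both ${\rm c}$ and $\SOF$ on $\mathcal{X}$. We show by induction on $|G|$ that
\[
\SOF(B)\leq M\qquad\text{and}\qquad{\rm c}(B)\leq|D|M
\]
for every block $B$ of $\cO G$ whose defect group $D$ embeds in $P$. This is clear for $B\in\mathcal{X}$. Otherwise $G=C_D(D\cap N)N$ for some proper normal subgroup $N$. By Lemma~\ref{units}, the block $b$ of $\cO N$ covered by $B$ has defect group $Q=D\cap N$. Theorem~\ref{main}, Lemma~\ref{cartan} and induction give
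\[
\SOF(B)\leq\SOF(b)\leq M,\qquad{\rm c}(B)\leq[D:Q]\,{\rm c}(b)\leq|D|M.
\]
Now (F2) completes the proof.
\end{proof}

\end{document}
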